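# Lower Bounds on Entropy Production and Heat Conduction in Quasi-one-dimensional Hard Disk Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove lower bounds on the heat current carried by $N$ hard disks in a narrow periodic channel. Two disks are in contact with Maxwellian reservoirs, and all other motion is Newtonian. At every density and temperature difference, the long-time current and the entropy production are at least of order $N^{-2}$. In linear response the current is at least of order $N^{-1}$, so the thermal conductivity exceeds an explicit positive constant for all $N$. The proofs use no ergodic hypothesis, local equilibrium or kinetic approximation. We also give two exact relations for the deterministic walls simulated by Morriss and Truant. The phase space contraction at each wall equals the kinetic entropy flux into it, whenever that flux is defined. The reported $N^{1/2}$ growth of the heat flux rescales to a current of order $N^{-1}$.

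## I. Introduction

Most of what is known about heat conduction in interacting low dimensional systems comes from simulation and fluctuating hydrodynamics [1]. When momentum is conserved, the conductivity is expected to grow with the number of particles, typically as $N^{1/3}$ [2]. Growth of this kind has been seen for hard particles in a narrow channel [3].

Morriss and Truant [4] simulated quasi-one-dimensional (QOD) hard disks between the deterministic walls of Ref. [5]. At such a wall the normal momentum is mixed with a fixed reservoir momentum,

$$p_x'=\epsilon p_{res}-(1-\epsilon)p_x,\qquad |p_{res}|=\sqrt{2T_{res}}. \tag{1}$$

Using the BGK approximation, they found the entropy production near a wall to be proportional to the phase space contraction at equal temperatures, but not at unequal ones. They also measured a heat flux growing as $N^{1/2}$ at fixed gradient. Morriss later reported $N^{2/3}$ for larger systems [6].

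Much less has been proved. The size dependence of the current is known for harmonic chains [7,8], and there are conductivity bounds for anharmonic chains with noise at every site [9,10]. For a class of anharmonic chains with a Hamiltonian bulk, Eckmann, Pillet and Rey-Bellet proved that the entropy production is positive, with no estimate in terms of $N$ [11]; see also [12]. The bounds of Prosen and Doyon [13,14] concern Green–Kubo coefficients of infinite isolated systems, which are not known to control the long-time current between reservoirs [15]. We know of no published lower bound on that current, decaying only as a power of $N$, for a non-integrable Hamiltonian bulk.

Here we prove such bounds for QOD hard disks. We keep the linear mixing of Eq. (1), but the reservoir momentum is Maxwellian and the contact moves with a disk. Theorems 1 and 2 give, with explicit constants,

$$J\ge \frac{c\,\Delta T}{N^{2}}\quad\text{at any }\Delta T,\qquad\qquad J\ge\frac{c'\,\Delta T}{N}\quad\text{in linear response}.$$

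Several ingredients have precedents. A rigid body touching two baths conducts heat through its centre-of-mass motion [16]. Entropy production is a relative entropy [17], and it bounds irreversible currents [18]. Olla and Sasada used a local product of momentum and stretch to bound the conductivity of a noisy chain [10]. The new step is a balance equation for *total* momentum times the distance between the contacts, in which no bulk force appears. It shows that the centre-of-mass mechanism survives whatever the collisions do.

## II. The Model System

### A. System dynamics

Take $N=2n\ge4$ disks of unit mass and diameter in an $L_x\times L_y$ box, periodic in both directions, and set $k_B=1$. We assume $1<L_y\le\sqrt3$, which includes the width $1.15$ of Ref. [4]. The $x$ separation of two disks is at least

$$\ell_0=(1-L_y^2/4)^{1/2}\ge\tfrac12 ,$$

so their cyclic order is permanent. We label them so that $x_0<\dots<x_{N-1}<x_N=x_0+L_x$. The mean spacing is $\ell=L_x/N$, and the free length is $F=L_x-N\ell_0>0$.

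Disk $0$ is attached to reservoir $L$ and disk $n$ to reservoir $R$, with $T_L>T_R>0$. We write $p_L$ and $p_R$ for the $x$ momenta of these two disks. Each reservoir $I\in\{L,R\}$ acts at the times of an independent Poisson process of rate $\nu$. It supplies a fresh centred Gaussian momentum $\eta$ of variance $T_I$, and

$$p_I'=a\,p_I+s\,\eta,\qquad \eta'=s\,p_I-a\,\eta . \tag{2}$$

Here $a=1-\epsilon$, $s=\sqrt{1-a^2}$ and $0<\epsilon\le1$. The outgoing momentum $\eta'$ is discarded. The case $\epsilon=1$ is Andersen's thermostat [19]. Momentum and energy relax at the rates

$$\gamma_1=\nu\epsilon,\qquad \gamma_2=\nu s^2=\nu\epsilon(2-\epsilon)\le2\gamma_1 .$$

We use the notation

$$\Delta T=T_L-T_R,\qquad \Delta\beta=\frac{\Delta T}{T_LT_R},\qquad \bar T=\frac{T_L+T_R}{2},\qquad T=\frac{T_LT_R}{\bar T}.$$

Let $H$ be the kinetic energy, $P$ the total $x$ momentum, and $\mu_0$ the canonical distribution at temperature $T$. The initial phase point $\Gamma_0$ may have any distribution whose relative entropy $h_0$ with respect to $\mu_0$ is finite. Its mean energy is then finite.

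The hard disk flow exists for almost every initial point, has finitely many collisions in finite time, and preserves phase volume [20]. Contacts preserve absolute continuity, so the process $\Gamma_t$ is almost surely well defined.

### B. Heat current and time averages

The generator is $\mathcal L=A+S_L+S_R$, where $A$ is the derivative along the hard disk flow. The contact term $S_I$ acts only on $p_I$, and Eq. (2) gives

$$S_Ip_I=-\gamma_1p_I,\qquad S_Ip_I^2=\gamma_2(T_I-p_I^2). \tag{3}$$

In particular, the mean energy grows at most linearly in time.

To avoid assuming that a steady state exists, we average over a time $1/\lambda$:

$$\langle f\rangle=\lambda\int_0^\infty e^{-\lambda t}\,\mathbb E f(\Gamma_t)\,dt .$$

Dynkin's formula gives

$$\langle\mathcal Lf\rangle=\lambda\langle f\rangle-\lambda\,\mathbb Ef(\Gamma_0). \tag{4}$$

We apply Eq. (4) only to $H$, to $P^2$, and to $P$ times a bounded affine function of the relative $x$ coordinates. These functions do not jump when disks collide. Their values, flow derivatives and mean absolute jumps at contacts are bounded by a multiple of $1+H$, so all terms are integrable.

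The mean power supplied by reservoir $I$ is $J_I=\tfrac12\gamma_2(T_I-\langle p_I^2\rangle)$. We define the heat current by

$$J_\lambda=\frac{J_L-J_R}{2}=\frac{\gamma_2}{4}\left(\Delta T-\langle p_L^2-p_R^2\rangle\right),\qquad J=\liminf_{\lambda\to0}J_\lambda . \tag{5}$$

The limit is taken at fixed $N$. In a steady state $J=J_L=-J_R$, and $\Delta\beta\,J$ is the thermodynamic entropy production.

Since $H\ge0$, Eq. (4) with $f=H$ gives $J_L+J_R\ge-\lambda\,\mathbb EH(\Gamma_0)$. Equivalently,

$$\langle p_L^2+p_R^2\rangle\le2\bar T+\frac{2\lambda}{\gamma_2}\,\mathbb EH(\Gamma_0). \tag{6}$$

Thus $J_L$, $J_R$ and $J_\lambda$ remain bounded as $\lambda\to0$.

## III. Entropy Balance

### A. Deterministic walls

We first consider the walls of Eq. (1), with $0<\epsilon<1$. This subsection is not used in the two theorems. Assume a steady one-particle density $f(\mathbf r,\mathbf v)$ whose boundary values make $|v_x|f(1+|\ln f|)$ integrable on each wall. The kinetic entropy flux through a cross section is

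$$j_s(x)=-\int dy\,d\mathbf v\;v_x f\ln f .$$

A disk reaching the left wall with normal speed $u$ leaves with speed $w=\epsilon p_{res}+au$. Phase volume changes by the factor $d=aw/u$ [4]. Conservation of particle flux requires $wf(w)\,dw=uf(-u)\,du$, so $f(w)=f(-u)/d$. Changing variables in the outgoing half of the integral gives

$$j_s(0)=\int dy\,dv_y\int_0^\infty du\;u\,f(-u)\ln d=-\Lambda_L ,$$

where $\Lambda_L$ is the mean rate of phase space contraction at that wall. In the same way, $j_s(L_x)=\Lambda_R$.

Let $\sigma(x)=dj_s/dx$ be the kinetic entropy production defined by the exact steady balance. Then

$$\int_0^x\sigma\,dx'=\Lambda_L+j_s(x),\qquad \int_x^{L_x}\sigma\,dx'=\Lambda_R-j_s(x). \tag{7}$$

Total production therefore equals total contraction at any pair of temperatures. In a mirror-symmetric state $j_s(L_x/2)=0$, and the equality holds in each half separately. At unequal temperatures it is shifted by the entropy passing from one half to the other.

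Equation (7) refers to the exact $\sigma$, whereas Ref. [4] measured a BGK estimate for individual disks. The calculation is elementary and close to that of Chernov and Lebowitz [21], who related wall contraction to entropy production in shear flow under a local equilibrium assumption. It gives no estimate of how large the production is.

### B. Maxwellian contacts

We return to the model of Sec. II. Put

$$\sigma_\lambda=\Delta\beta\,J_\lambda+\lambda h_0 .$$

Let $\alpha_I(\Gamma)$ be a function that does not depend on $p_I$, and let $g(\Gamma)$ satisfy $\mu_0(e^g)=1$. Suppose that $\alpha_I^2$ and $|g|$ are bounded by a multiple of $1+H$. We show that

$$\sigma_\lambda\ \ge\ \lambda\langle g\rangle+\sum_I\frac{\gamma_2}{T_I}\left\langle\alpha_Ip_I-\tfrac12\alpha_I^2\right\rangle . \tag{8}$$

Fix $t$, and condition on the times and labels $I_1,\dots,I_m$ of the contacts in $[0,t]$. The transformation (2) is orthogonal. Hence the map

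$$(\Gamma_0,\eta_1,\dots,\eta_m)\mapsto(\Gamma_t,\eta_1',\dots,\eta_m')$$

is invertible almost everywhere and preserves volume.

Let $\alpha_k$ be the value of $\alpha_{I_k}$ at the $k$th contact. It is the same just before and just after that contact. Running the motion backwards therefore expresses $\alpha_k$ in terms of $\Gamma_t$ and $\eta'_{k+1},\dots,\eta'_m$ alone.

Write $M_I$ for the Maxwellian density at $T_I$, and consider the trial density

$$\mu_0(\Gamma_t)\,e^{g(\Gamma_t)}\prod_{k=1}^mM_{I_k}(\eta_k'-s\alpha_k).$$

It is normalized, as one sees by integrating over $\eta_1'$, then $\eta_2'$, and so on, and finally over $\Gamma_t$. The true density of the final variables has nonnegative relative entropy with respect to it.

We evaluate this relative entropy using volume preservation. The energy gained at contact $k$ is $\Delta e_k=(\eta_k^2-\eta_k'^2)/2$, and these gains sum to $H(\Gamma_t)-H(\Gamma_0)$. The result is

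$$0\le h_0+\mathbb E\sum_k\Big(\frac1T-\frac1{T_{I_k}}\Big)\Delta e_k-\mathbb Eg(\Gamma_t)-\mathbb E\sum_k\frac{s\alpha_k\eta_k'-\frac12s^2\alpha_k^2}{T_{I_k}} .$$

The coefficient of $\Delta e_k$ is $\Delta\beta/2$ for reservoir $L$ and $-\Delta\beta/2$ for reservoir $R$. Also, $\eta_k$ is centred and independent of the state before the contact. Thus $\mathbb E[\alpha_k\eta_k']=s\,\mathbb E[\alpha_kp_{I_k}]$, where $p_{I_k}$ is the incoming momentum.

Averaging over the Poisson times turns each sum into $\nu$ times a time integral. Multiplying by $\lambda^2e^{-\lambda t}$ and integrating over $t$ gives Eq. (8). Taking $\alpha_I=g=0$ shows that $\sigma_\lambda\ge0$, and so $J\ge0$.

Now let $B_I$ satisfy the same conditions as $\alpha_I$, and let $U$ be a bounded function of the positions. For real $\theta$ choose

$$\alpha_I=\theta T_IB_I/\gamma_2,\qquad g=\theta PU-\tfrac12\theta^2NTU^2 .$$

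Under $\mu_0$ the momentum $P$ is Gaussian with variance $NT$ and is independent of the positions, so $\mu_0(e^g)=1$. Optimizing Eq. (8) over $\theta$ yields

$$\Big(\sum_I\langle B_Ip_I\rangle+\lambda\langle PU\rangle\Big)^2\le2\sigma_\lambda\Big(\sum_I\frac{T_I}{\gamma_2}\langle B_I^2\rangle+\lambda NT\langle U^2\rangle\Big). \tag{9}$$

A lasting correlation between a contact momentum and the rest of the system thus requires entropy production.

## IV. Equilibrium

The only nontrivial equilibrium quantity we need is the variance of the distance between the contacts. Put

$$Y=x_n-x_0-L_x/2,\qquad V=\mu_0(Y^2).$$

Every configuration satisfies $|Y|\le F/2$, but typical values are much smaller.

Let $r_i=x_{i+1}-x_i$, and let $\zeta_i\in[-L_y/2,L_y/2]$ be the transverse separation of the same pair. Since $2\ell_0\ge1$, only neighbouring disks can overlap. The bonds are therefore uniformly distributed on the set

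$$r_i\ge c_i\equiv\sqrt{1-\zeta_i^2},\qquad \sum_ir_i=L_x,\qquad \sum_i\zeta_i=0\ \ (\mathrm{mod}\ L_y).$$

This distribution is invariant under permutations of the bonds. Because $\sum_ir_i$ is fixed, distinct bonds have covariance $-\mathrm{Var}(r_0)/(N-1)$. It follows that $\mu_0(Y)=0$ and

$$V=\frac{N^2}{4(N-1)}\,\mathrm{Var}(r_0).$$

Given the $\zeta_i$, the gaps $r_i-c_i$ are uniform on a simplex, and their sum is at most $F$. The conditional variance of $r_0$ is thus at most $F^2(N-1)/[N^2(N+1)]$.

The conditional mean of $r_0$ is $\ell+c_0-\bar c$, where $\bar c$ is the average of the $c_i$. By symmetry, its variance is the expectation of $N^{-1}\sum_i(c_i-\bar c)^2$. Since $c_i\in[\ell_0,1]$, this is at most $(1-\ell_0)^2/4\le\ell_0^2/4$.

Adding the two contributions and using $N\ge4$,

$$V\le\frac N4\Big[(\ell-\ell_0)^2+\frac{\ell_0^2}{3}\Big]\le\frac{N\ell^2}{4}. \tag{10}$$

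## V. Nonequilibrium

### A. Momentum balance

Between contacts, $P$ is constant and $\dot Y=p_R-p_L$. Let $\Pi=P-p_L-p_R$, and from now on take

$$B_L=\gamma_1Y+\Pi,\qquad B_R=\gamma_1Y-\Pi .$$

Neither function depends on $p_L$ or $p_R$. Equation (3) gives

$$\mathcal L(PY)=P(p_R-p_L)-\gamma_1Y(p_L+p_R)=p_R^2-p_L^2-\sum_IB_Ip_I .$$

Put $b_0=\mathbb E(PY)(\Gamma_0)$. Equations (4) and (5) now give the exact sum rule

$$\Delta T-\frac{4J_\lambda}{\gamma_2}-\lambda b_0=-\sum_I\langle B_Ip_I\rangle-\lambda\langle PY\rangle . \tag{11}$$

If the current is small, Eq. (11) forces the contact momenta to be correlated with the rest of the system. Equation (9), with $U=Y$, then gives

$$\Big(\Delta T-\frac{4J_\lambda}{\gamma_2}-\lambda b_0\Big)^2\le2\sigma_\lambda W_\lambda,\qquad W_\lambda=\sum_I\frac{T_I}{\gamma_2}\langle B_I^2\rangle+\lambda NT\langle Y^2\rangle . \tag{12}$$

For the initial distribution $\mu_0$ we have $b_0=h_0=0$. Using $(\Delta T-z)^2\ge\Delta T^2-2z\Delta T$ and dividing by $\Delta T$, we obtain

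$$\Delta T\le J_\lambda\Big(\frac{8}{\gamma_2}+\frac{2W_\lambda}{T_LT_R}\Big). \tag{13}$$

For any other allowed initial distribution, Eq. (13) holds up to an error $O(\lambda)$, provided $W_\lambda$ stays bounded. Here and below, $O(\lambda)$ refers to $\lambda\to0$ with everything else fixed.

### B. Fluctuations of the total momentum

To use Eq. (13) far from equilibrium we must bound $\langle P^2\rangle$, although we have no time-independent bound on the bulk energy. Two more balance equations suffice. The first is

$$\mathcal LP^2=-2\gamma_1P(p_L+p_R)+(2\gamma_1-\gamma_2)(p_L^2+p_R^2)+2\gamma_2\bar T .$$

By Eq. (4), its average is at least $-\lambda\,\mathbb EP^2(\Gamma_0)$. Since $2\gamma_1\ge\gamma_2$, Eq. (6) implies

$$\langle P(p_L+p_R)\rangle\le2\bar T+O(\lambda). \tag{14}$$

The second involves the centre of mass measured from the contacts. The reduced coordinates $\xi_i=x_i-i\ell_0$ satisfy $\xi_0\le\dots\le\xi_N=\xi_0+F$. Define

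$$Z=\sum_{i=1}^{n-1}\Big[(\xi_i-\xi_0)+(\xi_{n+i}-\xi_n)-\frac F2\Big].$$

Each term lies in $[-F/2,F/2]$, so $|Z|\le NF/4$. Also $\dot Z=P-n(p_L+p_R)$, and hence

$$\mathcal L(PZ)=P^2-nP(p_L+p_R)-\gamma_1Z(p_L+p_R).$$

Averaging and using Eq. (14),

$$\langle P^2\rangle\le N\bar T+\sum_I\langle\gamma_1Zp_I\rangle+\lambda\langle PZ\rangle+O(\lambda).$$

We apply Eq. (9) again, with $\gamma_1Z$ in place of each $B_I$ and with $U=Z$. This gives

$$\langle P^2\rangle\le N\bar T+\frac{NF}{4}\Big[2\sigma_\lambda\Big(\frac{2\gamma_1^2\bar T}{\gamma_2}+\lambda NT\Big)\Big]^{1/2}+O(\lambda). \tag{15}$$

### C. Heat current and entropy production

**Theorem 1.** *For every even $N\ge4$, every $F>0$, all $T_L>T_R>0$, and every initial distribution with $h_0<\infty$,*

$$J\ \ge\ \frac{\gamma_2\,T\,\Delta T}{2\gamma_1^2F^2+34NT_L}. \tag{16}$$

*Proof.* We may assume $J\le\gamma_2T\Delta T/(\gamma_1^2F^2)$, since otherwise Eq. (16) already holds. Take a sequence $\lambda\to0$ along which $J_\lambda\to J$. Then $\sigma_\lambda\to\Delta\beta\,J$.

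Since $\Delta\beta\,\bar T=\Delta T/T$, Eq. (15) gives

$$\limsup\,\langle P^2\rangle\le N\bar T+\frac{N\gamma_1F}{2}\Big(\frac{J\Delta T}{\gamma_2T}\Big)^{1/2}\le N\bar T+\frac{N\Delta T}{2}=NT_L .$$

Next, $\Pi^2\le2P^2+4(p_L^2+p_R^2)$. By Eq. (6),

$$\limsup\,\langle\Pi^2\rangle\le2NT_L+8\bar T\le4NT_L .$$

From $|Y|\le F/2$ we have $B_I^2\le\frac12\gamma_1^2F^2+2\Pi^2$, and therefore

$$\limsup W_\lambda\le\frac{\bar T}{\gamma_2}\left(\gamma_1^2F^2+16NT_L\right).$$

Thus $W_\lambda$ is bounded along the sequence, and we can pass to the limit in Eq. (13). With $T_LT_R=T\bar T$,

$$\Delta T\le\frac{J}{\gamma_2T}\left(8T+2\gamma_1^2F^2+32NT_L\right).$$

Finally $8T\le2NT_L$, which proves Eq. (16). ∎

The entropy production consequently obeys

$$\Delta\beta\,J\ \ge\ \frac{\gamma_2(\Delta T)^2}{\bar T\,(2\gamma_1^2F^2+34NT_L)}. \tag{17}$$

These bounds apply in particular to every steady state of finite relative entropy. At fixed density and coupling they are of order $N^{-2}$. For a contact rate $\nu\propto N^{-1/2}$ they are of order $N^{-3/2}$. At fixed coupling near close packing, with $F=O(\sqrt N)$, they reach the order $N^{-1}$ of Fourier's law at any temperature difference.

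The heat does reach the cold reservoir, even without a steady state. To see this, repeat the derivation of Eq. (8) with $\alpha_I=g=0$ and with $\mu_0$ replaced by the canonical distribution at an arbitrary temperature $T'$. Letting $\lambda\to0$ and then $T'\to\infty$ gives $\limsup(J_L/T_L+J_R/T_R)\le0$. Since $J_L\ge J_\lambda-O(\lambda)$, we conclude that $\liminf(-J_R)\ge(T_R/T_L)J$.

### D. Thermal conductivity

Start the system from $\mu_0$, hold $T$ fixed, and define the conductance

$$G=\liminf_{\lambda\to0}\ \liminf_{\Delta T\to0}\frac{J_\lambda}{\Delta T}.$$

This is the order of limits used to derive the Green–Kubo formula for open systems [15]. Heat flows along two arcs of mean length $L_x/2$ and width $L_y$, so the conductivity is $\kappa_N=GL_x/(4L_y)$.

**Theorem 2.** *For every even $N\ge4$, every $F>0$ and every $T>0$,*

$$G\ge\frac{\gamma_2T}{4(NT+\gamma_1^2V)},\qquad\qquad \kappa_N\ge\frac{\gamma_2\,T\,\ell}{4L_y\,(4T+\gamma_1^2\ell^2)}. \tag{18}$$

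*Proof.* Fix $\lambda>0$. By Eq. (6), $J_\lambda$ is bounded as $\Delta T\to0$, so $\sigma_\lambda\to0$.

Let $\phi$ be $B_L^2$, $B_R^2$ or $Y^2$. Since $Y$ is bounded and $\Pi$ is Gaussian under $\mu_0$, the integral $\mu_0(e^{\theta\phi})$ is finite for small $\theta>0$. Equation (8), with $\alpha_I=0$ and $g=\theta\phi-\ln\mu_0(e^{\theta\phi})$, gives

$$\langle\phi\rangle\le\frac1\theta\Big[\frac{\sigma_\lambda}{\lambda}+\ln\mu_0(e^{\theta\phi})\Big].$$

Letting $\Delta T\to0$ and then $\theta\to0$ shows that $\limsup\langle\phi\rangle\le\mu_0(\phi)$.

Now $\mu_0(B_I^2)=\gamma_1^2V+(N-2)T$. Equation (13) therefore yields

$$\liminf_{\Delta T\to0}\frac{J_\lambda}{\Delta T}\ge\frac{\gamma_2T}{4NT+4\gamma_1^2V+2\lambda\gamma_2NV}.$$

Letting $\lambda\to0$ proves the bound on $G$. The bound on $\kappa_N$ follows from Eq. (10). ∎

The bound on $\kappa_N$ does not depend on $N$, so it excludes both insulating and subdiffusive behaviour. For $V=0$ and $\gamma_2\to2\gamma_1$, the bound on $G$ becomes $\gamma_1/(2N)$. This is the conductance of a rigid body of mass $N$ between two Langevin baths. The term $\gamma_1^2V$ is the only allowance needed for compressibility.

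The opposite order of limits needs an extra assumption. Suppose there are steady states of finite relative entropy whose moments $\langle B_I^2\rangle$ tend to their canonical values as $\Delta T\to0$. Then Eq. (13) with $\lambda\to0$ gives the same bounds (18) for their conductance.

### E. Scaling at fixed gradient

To compare these orders with the simulations, we must account for the temperature scale. Multiplying all momenta, including $p_{res}$, by a common factor maps trajectories of the wall model (1) onto trajectories. Energies scale with the square of this factor, and times with its inverse. Corresponding steady states therefore satisfy

$$J(N;T_L,T_R)=T_L^{3/2}\,J(N;1,T_R/T_L). \tag{19}$$

The conductivity runs of Ref. [4] have density $0.8$, $L_y=1.15$, $T_R=2$ and $\nabla T=-0.368$. Hence $T_L=2+0.4N$, and the prefactor in Eq. (19) grows as $N^{3/2}$.

A measured flux proportional to $N^{1/2}$ is thus equivalent to a flux proportional to $N^{-1}$ between a reservoir at unit temperature and one whose temperature tends to zero. This is the scaling of Fourier's law, so the exponent $1/2$ does not by itself indicate anomalous conduction. With $T_L\propto N$, the exponent $2/3$ of Ref. [6] corresponds to an effective conductivity exponent of $1/6$.

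## VI. Conclusion

Momentum conservation forces QOD hard disks to conduct heat at a rate that can be bounded explicitly. The current and the entropy production decay no faster than $N^{-2}$ at any temperature difference. The linear-response conductivity is bounded away from zero uniformly in $N$. The only properties of the collisions used are conservation of momentum, energy, phase volume and particle order.

We have not proved that the conductivity diverges, and we do not expect the exponent $2$ in Theorem 1 to be optimal. The theorems also require Maxwellian contacts that move with the disks. Fixed walls add a force to the balance equation for $PY$, and such a change can matter: the disordered harmonic chain with fixed ends carries a current of order only $N^{-3/2}$ [8]. For the deterministic walls of Ref. [4] we have the exact relations (7) and (19), but a lower bound on the current remains open.
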